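\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
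\setlist[enumerate]{label=\textup{(\alph*)},ref=\textup{\alph*}}

\begin{document}

\title[A direct construction of affine spherical varieties]
{A direct construction of affine spherical varieties\\ with a prescribed weight monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avdeev and Cupit-Foutou determined the possible sets of spherical roots of affine spherical varieties with a given weight monoid, using the classification of spherical homogeneous spaces. We prove their theorem without that classification. The varieties are obtained by deforming a multicone over a flag variety one monomial at a time, each step being made in a chart where the obstruction has negative degree.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic~$0$.

Consider a connected reductive group $G$ with a Borel subgroup~$B$ and a maximal torus $T\subset B$. A normal irreducible $G$-variety is \textit{spherical} if $B$ has an open orbit in it. For an affine spherical $G$-variety~$X$, the algebra of regular functions is a sum of pairwise non-isomorphic simple $G$-modules,
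\[
\Bbbk[X]=\bigoplus_{\lambda\in\Gamma_X}\Bbbk[X]_\lambda ,
\]
indexed by their highest weights. The \textit{weight monoid} $\Gamma_X$ is finitely generated and \textit{saturated}, which means that $\Gamma_X=\ZZ\Gamma_X\cap\QQ^+\Gamma_X$. One calls $\lambda+\mu-\nu$ a \textit{tail} of $X$ if $\Bbbk[X]_\nu\subset\Bbbk[X]_\lambda\Bbbk[X]_\mu$. The tails span the \textit{tail cone}, and the primitive vectors of $\ZZ\Gamma_X$ on its extremal rays form the set $\Sigma_X$ of \textit{spherical roots} of~$X$.

By a theorem of Losev~\cite{Lo}, the pair $(\Gamma_X,\Sigma_X)$ determines~$X$. Avdeev and Cupit-Foutou~\cite{ACF} found the pairs that occur. To each finitely generated saturated monoid $\Gamma$ of dominant weights they attached an explicit finite set $\Sigma(\Gamma)$, and they showed that the sets $\Sigma_X$ with $\Gamma_X=\Gamma$ are precisely the \textit{admissible} subsets of~$\Sigma(\Gamma)$; the definitions are recalled in \S\,\ref{ss_def}. A similar description was found independently by Bravi and Van Steirteghem~\cite{BvS}.

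Both proofs obtain the open $G$-orbit of $X$ from the classification of spherical homogeneous spaces and then embed it by the theory of Luna and Vust. The difficulty lies in the existence part of that classification. It was proved by reducing to primitive spherical systems and treating these case by case, a program begun by Luna~\cite{Lu01} and completed by Bravi and Pezzini~\cite{BP}. Another approach, due to Cupit-Foutou~\cite{Cu}, computes tangent and obstruction spaces of an invariant Hilbert scheme by means of Lie algebra cohomology.

In this paper we prove the theorem of Avdeev and Cupit-Foutou (see Theorem~\ref{thm_main}) by constructing the multiplication of $\Bbbk[X]$. An admissible set $\Sigma$ has a set $\cD$ of colors, which defines a $\ZZ\cD$-graded algebra~$A$, the coordinate ring of a multicone over a flag variety. We look for a deformation $\sum t^\gamma m_\gamma$ of the product of~$A$, where $\gamma$ runs over sums of spherical roots. Every $\gamma\ne0$ is positive on some color. To find~$m_\gamma$, we localize $A$ so that only a suitable set of such colors is left. What remains is the product of an affine space, a torus and a single cone, and the obstructions become deformations and vector fields \emph{of negative degree}. There are so few of these that two short arguments with simple roots exclude them (see Proposition~\ref{prop_step}).

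The proof of Theorem~\ref{thm_main} uses only the general facts stated in \S\,\ref{sec_gen}. It needs no classification of spherical varieties, no wonderful varieties, no colored cones and no Hilbert schemes. The classification in rank one enters afterwards, to see that all spherical roots belong to the list from which $\Sigma(\Gamma)$ is drawn (Corollary~\ref{crl_all}). Losev's theorem is used only for the application to moduli schemes.

Several ingredients come from earlier work. Brion~\cite{Br07} showed that the total coordinate ring of a wonderful variety is a deformation of~$A$, and presented it by lifting the quadratic relations of~$A$. The plan of proving existence by deforming this multicone is that of~\cite{Cu}; see also~\cite{BC}. The smoothings of cones in \S\,\ref{ss_one} are known from~\cite{Ak,Ja}. Proposition~\ref{prop_A1}, which gives the necessity of admissibility, is due to Luna~\cite{Lu01}. Knop~\cite{Kn14}, using an idea of Pezzini, proved it conceptually by localizing at spherical roots, and we argue in the same spirit. What appears to be new is the use of a chart depending on~$\gamma$, which replaces the computation of obstruction spaces.

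\subsection*{Organization of the paper}
Notation is fixed in \S\,\ref{sec_not}, and general facts are gathered in \S\,\ref{sec_gen}. In \S\,\ref{sec_adm} we recall admissible sets and define their colors. The deformation is constructed in \S\,\ref{sec_def}. The main theorem is proved in \S\,\ref{sec_main} and applied to the moduli schemes of Alexeev and Brion in \S\,\ref{sec_mod}.

\section{Notation and conventions}\label{sec_not}

Algebras are commutative and unital, and modules over algebraic groups are rational.

$\ZZ^+$, $\QQ^+$ are the sets of non-negative integers and rationals;

$U$, $U^-$ are the unipotent radicals of $B$ and of the opposite Borel subgroup;

$\Pi$ is the set of simple roots, and $\alpha^\vee$ is the coroot of~$\alpha$;

$e_\alpha,h_\alpha,f_\alpha$ ($\alpha\in\Pi$) are Chevalley generators in the Lie algebra $\fg$ of~$G$;

$V(\lambda)$ is the simple $G$-module of highest weight~$\lambda$, and $V_L(\lambda)$ is its analogue for a Levi subgroup $L\supset T$;

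$\Supp\gamma$ is the set of simple roots occurring in $\gamma\in\QQ^+\Pi$;

$\Gamma^\perp$ is the set of simple roots orthogonal to a weight, or a set of weights,~$\Gamma$;

$E_D$ is the coefficient of $D$ in an element $E$ of a free abelian group~$\ZZ\cD$.

We say that $\gamma$ is \textit{supported in} $J$ if $\Supp\gamma\subset J$. Subsets of $\Pi$ are viewed as Dynkin diagrams, and the vertices $\alpha_1,\alpha_2,\ldots$ of a connected one are numbered as in~\cite{Bo}.

\section{Generalities on \texorpdfstring{$G$}{G}-algebras and spherical varieties}\label{sec_gen}

\subsection{Classical facts}\label{ss_facts}

In (\ref{F_Serre})--(\ref{F_trans}) the group $G$ is semisimple and simply connected.

\begin{enumerate}[label=\textup{(F\arabic*)},ref=\textup{F\arabic*}]
\item\label{F_Serre}
(Serre; see \cite[\S\S\,18, 21.4]{Hu}.) The Lie algebra $\fg$ is defined by the Chevalley and Serre relations. The Chevalley relations alone imply that $(\ad f_\beta)^{1-\pr{\beta^\vee}{\delta}}f_\delta$, for $\beta\ne\delta$, commutes with all~$e_\alpha$. A highest weight vector of dominant weight $\lambda$ that is killed by all $f_\beta^{\pr{\beta^\vee}{\lambda}+1}$ generates a copy of~$V(\lambda)$.

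\item\label{F_Kostant}
(Kostant; see \cite[\S\,3.5]{BK}.) For any dominant weights $\lambda_1,\ldots,\lambda_s$, the algebra $\bigoplus_{n_i\ge0}V(\sum n_i\lambda_i)$ with the Cartan product is the quotient of $\Sym(\bigoplus V(\lambda_i))$ by an ideal generated by quadrics. For $s=1$ its spectrum is the \textit{highest weight cone} in $V(\lambda_1)^*$, the union of the $G$-translates of the highest weight line.

\item\label{F_LST}
(Local structure theorem, \cite[\S\,1]{BLV}.) Let $v\in V(\lambda)$ be a highest weight vector and let $P=LN$ be the Levi decomposition of the stabilizer of~$\Bbbk v$. There is a $P$-equivariant morphism from the open set $\{v\ne0\}\subset\mathbb P(V(\lambda)^*)$ to $P/L\simeq N$.

\item\label{F_trans}
A simple module of dimension $>1$ equals its highest weight cone exactly when the image of $G$ is $\SL_n$ or $\Sp_{2n}$ acting on its standard module.

\item\label{F_hyp}
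(See \cite{Ak,LM}.) The highest weight cone of $\Sp_{2r}$, $r\ge3$, in the primitive part of $\bigwedge^2\Bbbk^{2r}$ is the section of the cone over the Grassmannian $\mathrm{Gr}(2,2r)$ by an invariant hyperplane. The same holds for $\mathsf F_4$ acting on $\Bbbk^{26}$ and the cone over the Cayley plane in~$\Bbbk^{27}$. These equalities are scheme-theoretic, since the ambient cones are Cohen--Macaulay and the sections are transversal outside the origin.

\item\label{F_Popov}
(\cite{Po,Vu}.) A $G$-algebra $R$ is a finitely generated normal domain if and only if $R^U$ is one.

\item\label{F_lin}
(\cite{KKLV}.) After $G$ is replaced by a finite cover, every line bundle on a normal $G$-variety admits a $G$-linearization.
\end{enumerate}

\subsection{Colors}

Let $Y$ be a spherical $G$-variety. The weights of its $B$-semi-invariant rational functions form its \textit{weight lattice}. Taking orders along a $B$-stable prime divisor $D$ defines a linear form $\rho_Y(D)$ on this lattice. If $D$ is not $G$-stable, it is called a \textit{color}. Let $\cD_Y(\alpha)$ be the set of colors moved by the minimal parabolic subgroup of $\alpha\in\Pi$. Every color lies in one of these sets.

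The following standard facts can be found in \cite{Lu97}, \cite[Proposition~2.3]{Kn14} and \cite[\S\,5]{Kn91}; see also \cite[\S\S\,15,~30.10]{Tim}.

\begin{proposition}\label{prop_colors}
\begin{enumerate}
\item\label{col_a}
One has $|\cD_Y(\alpha)|\le2$, and the restriction of $\alpha^\vee$ to the weight lattice is a positive multiple of $\sum_{D\in\cD_Y(\alpha)}\rho_Y(D)$. If $|\cD_Y(\alpha)|=2$, then it equals this sum, $\alpha$ lies in the weight lattice, and both summands take the value $1$ on~$\alpha$.

\item\label{col_b}
Let $Y$ be affine. Then its weight lattice is $\ZZ\Gamma_Y$, its tail cone is polyhedral, and $|\cD_Y(\alpha)|=2$ if and only if $\alpha\in\Sigma_Y$. The cone dual to $\QQ^+\Gamma_Y$ is generated by the forms $\rho_Y(D)$, and those with $D$ stable under $G$ are non-positive on~$\Sigma_Y$.
\end{enumerate}
\end{proposition}

\subsection{Tails}\label{ss_tails}

Let $X$ be an affine spherical $G$-variety and $\sigma\in\Sigma_X$. Discard from the product of $\Bbbk[X]$ all components whose tail is outside $\QQ^+\sigma$. The new product is associative because this ray is a face of the tail cone. By~(\ref{F_Popov}), it defines an affine spherical $G$-variety $X_\sigma$ with weight monoid $\Gamma_X$ and with $\Sigma_{X_\sigma}=\{\sigma\}$.

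The next lemma shows that tails can be detected on the multiples of a single weight.

\begin{lemma}\label{lem_detect}
Let $M$ be a finitely generated submonoid of a lattice and let $R=\bigoplus_{E\in M}R_E$ be a $G$-algebra, where the $R_E$ are simple modules with highest weight vectors $x^E$ satisfying $x^Ex^{E'}=x^{E+E'}$. Let $H\in M$ be such that every $x^E$ divides a power of~$x^H$. If $R_{aH}R_{bH}=R_{(a+b)H}$ for all $a,b\ge0$, then $R_{E''}\subset R_ER_{E'}$ holds only for $E''=E+E'$.
\end{lemma}

\begin{proof}
The algebra $R$ is finitely generated and $x^H$ is not nilpotent, so $x^H(p)\ne0$ for some closed point $p\in\Spec R$. By hypothesis, the image of $p$ in $R_H^*$ lies in the highest weight cone. After translating~$p$, this image is a lowest weight vector, so that $u\mapsto x^H(up)$ is a nonzero constant on~$U^-$. The units of $\Bbbk[U^-]$ are constant, hence the same is true of every~$x^E$. Thus $x^E(p)\ne0$, while all lower weight spaces of $R_E$ vanish at~$p$.

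If $R_{E''}\subset R_ER_{E'}$, then $x^{E''}$ is the image of a weight vector of $R_E\otimes R_{E'}$. Evaluation at $p$ shows that this vector is a multiple of $x^E\otimes x^{E'}$.
\end{proof}

\section{Admissible sets and their colors}\label{sec_adm}

From now on, $\Gamma$ is a finitely generated saturated monoid of dominant weights. Put $\mathcal L=\Hom(\ZZ\Gamma,\ZZ)$ and write $\iota(\alpha^\vee)\in\mathcal L$ for the restriction of a coroot. Let $\cK$ be the cone dual to $\QQ^+\Gamma$, let $\cK^1$ be the set of primitive vectors of $\mathcal L$ on its extremal rays, and put $\cK^1(\sigma)=\{\varrho\in\cK^1\mid\pr{\varrho}{\sigma}>0\}$. We call the simple roots in $\Pi^p=\Gamma^\perp$ \textit{black} and the others \textit{white}.

\subsection{Spherical roots compatible with a monoid}\label{ss_def}

The definitions in this subsection are those of~\cite{ACF}. Let $\Sigma(G)$ be the set of characters of $T$ that appear in Table~\ref{tab_roots} or are one half of an entry in a starred row.

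\begin{table}[ht]
\caption{The set $\Sigma(G)$}\label{tab_roots}
\begin{tabular}{|c|c|c|c|}
\hline
No. & Support & $\sigma$ & $\Pi_\sigma$\\ \hline
1 & $\mathsf A_1$ & $\alpha_1$ & $\varnothing$\\
2 & $\mathsf A_1$ & $2\alpha_1$ & $\varnothing$\\
$3^*$ & $\mathsf A_1\times\mathsf A_1$ & $\alpha+\alpha'$ & $\varnothing$\\
4 & $\mathsf A_r$, $r\ge2$ & $\alpha_1+\ldots+\alpha_r$ & $\alpha_i$, $1<i<r$\\
$5^*$ & $\mathsf A_3$ & $\alpha_1+2\alpha_2+\alpha_3$ & $\alpha_1,\alpha_3$\\
6 & $\mathsf B_r$, $r\ge2$ & $\alpha_1+\ldots+\alpha_r$ & $\alpha_i$, $1<i<r$\\
7 & $\mathsf B_r$, $r\ge2$ & $2\alpha_1+\ldots+2\alpha_r$ & $\alpha_i$, $i>1$\\
$8^*$ & $\mathsf B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $\alpha_1,\alpha_2$\\
9 & $\mathsf C_r$, $r\ge3$ & $\alpha_1+2\alpha_2+\ldots+2\alpha_{r-1}+\alpha_r$ & $\alpha_i$, $i>2$\\
$10^*$ & $\mathsf D_r$, $r\ge4$ & $2\alpha_1+\ldots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ & $\alpha_i$, $i>1$\\
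11 & $\mathsf F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $\alpha_1,\alpha_2,\alpha_3$\\
12 & $\mathsf G_2$ & $\alpha_1+\alpha_2$ & $\varnothing$\\
13 & $\mathsf G_2$ & $2\alpha_1+\alpha_2$ & $\alpha_2$\\
14 & $\mathsf G_2$ & $4\alpha_1+2\alpha_2$ & $\alpha_2$\\ \hline
\end{tabular}
\end{table}

\begin{definition}
The set $\Sigma(\Gamma)$ consists of all $\sigma\in\Sigma(G)$ with the following properties, where $\Pi_\sigma$ is read from the row that contains $\sigma$ (or $2\sigma$ if $\sigma\notin\ZZ\Pi$).
\begin{itemize}[leftmargin=4em]
\item[(CL1)] $\sigma$ is a primitive vector of $\ZZ\Gamma$.
\item[(CL2)] $\Pi_\sigma\subset\Pi^p\subset\sigma^\perp$.
\item[(CL3)] In row 3, $\iota(\alpha^\vee)=\iota(\alpha'^\vee)$.
\item[(CL4)] In row 2, $\iota(\alpha_1^\vee)\in2\mathcal L$.
\item[(CM1)] If $\sigma\notin\Pi$, each element of $\cK^1(\sigma)$ is a positive multiple of $\iota(\delta^\vee)$ for some white~$\delta$.
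\item[(CM2)] If $\sigma=\alpha\in\Pi$, then $\iota(\alpha^\vee)=\varrho_1+\varrho_2$ for some $\varrho_1,\varrho_2\in\cK\cap\mathcal L$ with $\pr{\varrho_i}{\alpha}=1$ and $\cK^1(\alpha)\subset\{\varrho_1,\varrho_2\}$.
\end{itemize}
\end{definition}

In (CM2) the set $\cK^1(\alpha)$ is nonempty, since $\iota(\alpha^\vee)\in\cK$. Hence $\varrho_1,\varrho_2$ are unique up to order. Let $\cD(\alpha)=\{D_\alpha^+,D_\alpha^-\}$ be a set of two symbols, with $\rho(D_\alpha^+)=\varrho_1$ and $\rho(D_\alpha^-)=\varrho_2$.

\begin{definition}
A set $\Sigma\subset\Sigma(\Gamma)$ is \textit{admissible} if, for all $\alpha\in\Sigma\cap\Pi$, $D\in\cD(\alpha)$ and $\sigma\in\Sigma\setminus\{\alpha\}$, one has $\pr{\rho(D)}{\sigma}\le1$, with equality exactly when $\sigma\in\Pi$ and $\rho(D)\in\rho(\cD(\sigma))$.
\end{definition}

\subsection{The colors of an admissible set}

Until the end of \S\,\ref{sec_def}, we fix an admissible set~$\Sigma$. Its elements are pairwise non-proportional by (CL1). We define its colors by Luna's rules~\cite{Lu01}.

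Call two orthogonal simple roots \textit{twins} if their sum lies in $\Sigma\cup2\Sigma$. If $\alpha,\alpha'$ are twins, then by (CL3) every $\sigma\in\Sigma$ with $\pr{\alpha^\vee}{\sigma}>0$ has $\alpha'$ in its support. So $\alpha$ has no other twin, and $\alpha,2\alpha\notin\Sigma$.

Take the disjoint union of the sets $\cD(\alpha)$, $\alpha\in\Sigma\cap\Pi$, and identify elements of different sets that have the same image under~$\rho$. The resulting elements are the \textit{$a$-colors}. The elements $D_\alpha^+,D_\alpha^-$ stay distinct, and $\cD(\alpha)\ne\cD(\beta)$ for $\alpha\ne\beta$; otherwise we would get $\pr{\alpha^\vee}{\beta}=2$ for distinct simple roots. We call $D_\alpha^+$ and $D_\alpha^-$ \textit{partners}.

For every other white root $\alpha$, let $\cD(\alpha)$ consist of one new color~$D_\alpha$, with twins sharing the same color. Put $\rho(D_\alpha)=\iota(\alpha^\vee)/\varepsilon_\alpha$, where $\varepsilon_\alpha=2$ if $2\alpha\in\Sigma$ and $\varepsilon_\alpha=1$ for all other simple roots. For black $\alpha$ put $\cD(\alpha)=\varnothing$. Let $\cD$ be the set of all colors. Each $\rho(D)$ is a nonzero element of $\cK\cap\mathcal L$.

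Let $G'$ be the simply connected cover of the derived group of~$G$. Define $c\colon\ZZ\Gamma\to\ZZ\cD$ and a homomorphism $\omega$ from $\ZZ\cD$ to the weight lattice of $G'$ by
\begin{equation}\label{eq_omega}
c(\lambda)=\sum_{D\in\cD}c_D(\lambda)D,\quad c_D(\lambda)=\pr{\rho(D)}{\lambda},\qquad
\pr{\alpha^\vee}{\omega(E)}=\varepsilon_\alpha\sum_{D\in\cD(\alpha)}E_D.
\end{equation}
Then $\omega(c(\lambda))=\lambda$ as weights of~$G'$. Admissibility will be used in the following form:
\begin{equation}\label{eq_AP}
\text{if $D$ is an $a$-color, $\sigma\in\Sigma$ and $c_D(\sigma)>0$, then $\sigma\in\Pi$ and $D\in\cD(\sigma)$.}
\end{equation}

\subsection{Linear and conical spherical roots}

For $\sigma\in\Sigma$, put $\hs=2\sigma$ if $\sigma\notin\ZZ\Pi$, or $\sigma$ is in row~13, or $\sigma$ is in row~6 with $\alpha_r$ black. Put $\hs=\sigma$ otherwise.

We call $\sigma$ \textit{linear} if it is in row 4 or~12, in row~6 with $\alpha_r$ white, or in row~9 with $\alpha_1$ white. Its support then has exactly two white roots. We name them $(\alpha,\beta)=(\alpha_1,\alpha_r)$ in rows 4 and~6, and $(\alpha,\beta)=(\alpha_2,\alpha_1)$ in rows 9 and~12. In each case $K=\Supp\sigma\setminus\{\beta\}$ has type $\mathsf A$ or $\mathsf C$ with first vertex~$\alpha$, and
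\begin{equation}\label{eq_linear}
\pr{\alpha^\vee}{\sigma}=1,\qquad\sigma=\beta+(\text{the highest root of }K).
\end{equation}
The other elements of $\Sigma$ are called \textit{conical}. They are listed in Table~\ref{tab_conical}, whose last line will be used in \S\,\ref{ss_one}.

\begin{table}[ht]
\caption{Conical spherical roots}\label{tab_conical}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c||c|c|}
\hline
Row of $\hs$ & 1 & 2 & 3 & 5 & 7 & 8 & 10 & 14 & 9 & 11\\ \hline
White roots & $\alpha_1$ & $\alpha_1$ & $\alpha,\alpha'$ & $\alpha_2$ & $\alpha_1$ & $\alpha_3$ & $\alpha_1$ & $\alpha_1$ & $\alpha_2$ & $\alpha_4$\\ \hline
$V$ & $\Bbbk^2{\oplus}\Bbbk^2$ & $\Bbbk^3$ & $\Bbbk^2{\otimes}\Bbbk^2$ & $\Bbbk^6$ & $\Bbbk^{2r+1}$ & $\Bbbk^8$ & $\Bbbk^{2r}$ & $\Bbbk^7$ & $\bigwedge^2_0\Bbbk^{2r}$ & $\Bbbk^{26}$\\ \hline
\end{tabular}
\end{table}

For a white root $\alpha$, put $J_\alpha=\{\delta\in\Pi\mid\cD(\delta)\subset\cD(\alpha)\}$. This set consists of the black roots, $\alpha$, and the twin of $\alpha$ if there is one.

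\begin{lemma}\label{lem_comb}
\begin{enumerate}
\item\label{comb_a}
At most one element of $\Sigma$ is supported in $J_\alpha$, and it is conical. No element of $\Sigma$ is supported in~$\Pi^p$.
\item\label{comb_b}
Let $\sigma$ be linear, with $\alpha,\beta,K$ as above. Then $\alpha,2\alpha\notin\Sigma$, the root $\alpha$ has no twin, and $K$ is a connected component of~$J_\alpha$.
\item\label{comb_c}
Every $\sigma\in\Sigma$ spans an extremal ray of $\QQ^+\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{comb_a}) An element of $\QQ J$ is determined by its pairings with the coroots of~$J$. Thus $\ZZ\Gamma\cap\QQ\Pi^p=0$, and $\ZZ\Gamma\cap\QQ J_\alpha$ has rank at most~$1$ by (CL3). An element of $\Sigma$ in the latter group is proportional to a sum of twins or has only one white root in its support, so it is conical.

(\ref{comb_b}) Since $\pr{\alpha^\vee}{\sigma}=1$, we have $\alpha\notin\Sigma$ by~\eqref{eq_AP} and $2\alpha\notin\Sigma$ by (CL4). A twin $\alpha'$ would satisfy $\pr{\alpha'^\vee}{\sigma}=1$, which forces row~4 with $\alpha'=\alpha_r$ and $r\ge3$. But then the black root $\alpha_2$ is not orthogonal to $\alpha+\alpha'$. Finally, black roots are orthogonal to~$\Sigma$, so the support of any element of $\Sigma$ contains all its black neighbors. This gives the last claim.

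(\ref{comb_c}) Otherwise $\sigma$ is a positive combination of other elements $\tau\in\Sigma$, all supported in $\Supp\sigma$. By~(\ref{comb_a}), $\sigma$ is linear. Some $\tau$ has $\alpha$ in its support, and then $\Supp\tau$ is $K$ or $K\cup\{\beta\}$. Compare the positions of the white roots with the lists above. In the first case $\tau\in\{\alpha,2\alpha\}$, contrary to~(\ref{comb_b}). In the second case $\tau=\sigma$.
\end{proof}

\section{Deformations of the multicone}\label{sec_def}

In this section we write $G$ for~$G'$.

\subsection{Laws and charts}\label{ss_charts}

Consider the $\ZZ\cD$-graded $G$-algebra
\[
A=\bigoplus_{E\in\ZZ^+\cD}A_E,\qquad A_E=V(\omega(E)),
\]
with the Cartan product. Choose highest weight vectors $x_D\in A_D$ and put $x^E=\prod x_D^{E_D}$.

Let $\Xi$ be the free commutative monoid on the elements $\hs$, $\sigma\in\Sigma$. We use the same letter for an element of $\Xi$ and for its image in $\ZZ^+\Pi\cap\ZZ\Gamma$. The algebra $\Bbbk[\Xi]$ is a polynomial ring in variables~$t_\sigma$, and we give its monomial $t^\gamma$ the degree~$c(\gamma)$.

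\begin{definition}
Let $S$ be a nonzero quotient of $\Bbbk[\Xi]$ by a monomial ideal. A \textit{law over $S$} is a structure of graded $G$-algebra over $S$ on $S\otimes A$ that reduces to $A$ modulo the~$t_\sigma$.
\end{definition}

The product of a law has the form $\sum t^\gamma m_\gamma$, where the $m_\gamma\colon A_E\otimes A_{E'}\to A_{E+E'-c(\gamma)}$ are symmetric and $G$-equivariant, and $m_0$ is the Cartan product. Associativity means that
\begin{equation}\label{eq_assoc}
\sum_{\gamma'+\gamma''=\gamma}m_{\gamma'}(m_{\gamma''}(u,v),w)=\sum_{\gamma'+\gamma''=\gamma}m_{\gamma'}(u,m_{\gamma''}(v,w))
\end{equation}
whenever $t^\gamma\ne0$ in~$S$. Comparing weights, one sees that $x^Ex^{E'}=x^{E+E'}$ in every law.

With a nonempty subset $F\subset\cD$ we associate
\begin{gather*}
J=J(F)=\{\alpha\in\Pi\mid\cD(\alpha)\subset F\},\qquad F^\circ=\bigcup_{\alpha\in J}\cD(\alpha),\\
M=\{E\in\ZZ\cD\mid E_D\ge0\text{ for all }D\in F\}.
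\end{gather*}
Let $P=LN\supset B$ be the parabolic subgroup whose Levi subgroup $L\supset T$ has simple roots~$J$. Equip $Z_0=\bigoplus_{E\in M}V_L(\omega(E))$ with the Cartan product. Since $\omega(D)$ is a character of $L$ for $D\notin F^\circ$, we have
\begin{equation}\label{eq_Z0}
Z_0=Z^\circ\otimes\Bbbk[x_D\mid D\in F\setminus F^\circ]\otimes\Bbbk[x_D^{\pm1}\mid D\notin F],
\end{equation}
where $Z^\circ$ is generated by $V=\bigoplus_{D\in F^\circ}V_L(\omega(D))$.

\begin{lemma}\label{lem_chart}
Let $R$ be a law over $S$ and put $C=R[x_D^{-1}\mid D\notin F]$. Then $C=\Bbbk[N]\otimes Z$ as a graded $P$-algebra, where $\Bbbk[N]$ has degree $0$ and $Z=C^N$. As a graded $L$-module over~$S$, one has $Z=S\otimes Z_0$. The product of $Z$ involves only those $t^\gamma$ for which $\gamma$ is supported in~$J$.
\end{lemma}

\begin{proof}
The line spanned by $\prod_{D\notin F}x_D$ has stabilizer~$P$. So (\ref{F_LST}) gives a $P$-equivariant morphism $\Spec C\to N$ defined by functions of degree~$0$, whence the decomposition. The description of $Z$ follows from $A_E^N=V_L(\omega(E))$. Finally, $V_L(\lambda+\mu-\gamma)$ can occur in $V_L(\lambda)\otimes V_L(\mu)$ only if $\gamma$ is supported in~$J$.
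\end{proof}

We call $C$ the \textit{chart} of $R$ associated with~$F$. Our use of charts rests on the following observation.

\begin{lemma}\label{lem_neg}
Let $\gamma\in\Xi$ satisfy $c_D(\gamma)>0$ for all $D\in F$. The algebra $\Bbbk[N]\otimes Z_0$ has a nonzero $U$-invariant derivation of degree $-c(\gamma)$ if and only if $F=\{D\}$, $c_D(\gamma)=1$, and the dual of $W=V_L(\omega(D))$ equals its highest weight cone. Such a derivation is a highest weight vector of the $L$-module $W^*\otimes x^{D-c(\gamma)}$. Its weight is $\theta-\gamma$, where $\theta$ is the highest weight of $W$ minus the lowest one.
\end{lemma}

\begin{proof}
The $N$-invariant derivations form the $L$-module $(\mathfrak n\otimes Z_0)\oplus\Der Z_0$, where $\mathfrak n$ is the Lie algebra of~$N$. The first summand vanishes in degree $-c(\gamma)$. A derivation of $Z_0$ of this degree kills the generators $V_L(\omega(D))$ unless $D-c(\gamma)\in M$, that is, unless $F=\{D\}$ and $c_D(\gamma)=1$. In that case these derivations form a submodule of the simple module $W^*\otimes x^{D-c(\gamma)}$. It is nonzero if and only if the highest weight cone in $W^*$ is stable under all translations.
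\end{proof}

\subsection{Actions of \texorpdfstring{$\fg$}{g} on a chart}\label{ss_actions}

We now explain how to go back from charts to laws. Let $Z$ be a finitely generated graded $L$-algebra over $S$ with $Z^{U\cap L}=\bigoplus_{E\in M}Sx^E$, and put $C=\Bbbk[N]\otimes Z$. All derivations of $C$ considered below are $S$-linear of degree~$0$.

The scheme $\Spec C$ is open in $G\times^{P^-}\Spec Z$, where the opposite parabolic subgroup $P^-$ acts through~$L$. This gives a \textit{standard} action of $\fg$ on $C$ extending that of~$P$. Let $f_\beta^0$ be the derivation by which $f_\beta$ acts in it. By the Chevalley relations, any other action extending that of $P$ is given by
\begin{equation}\label{eq_f}
f_\beta=f_\beta^0+\eta_\beta,
\end{equation}
where $\eta_\beta$ is a $U$-invariant derivation of weight $-\beta$, and $\eta_\beta=0$ for $\beta\in J$. Conversely, for any such $\eta_\beta$ the Chevalley relations hold. By~(\ref{F_Serre}), the derivations
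\begin{equation}\label{eq_s}
s_{\beta\delta}=(\ad f_\beta)^{m+1}f_\delta,\qquad\beta\ne\delta,\quad m=-\pr{\beta^\vee}{\delta},
\end{equation}
are then $U$-invariant of weight $-(m+1)\beta-\delta$, and \eqref{eq_f} defines an action of $\fg$ if they all vanish. We always have $s_{\beta\delta}=0$ for $\beta\in J$, because $\eta_\delta$ is zero or a highest weight vector of weight $-\delta$ in a rational $L$-module. By symmetry, $s_{\beta\delta}=0$ also if $\delta\in J$ and $m=0$.

Suppose that such an action is given. For $E\in\ZZ^+\cD$, $\beta\in\Pi$ and $k=\pr{\beta^\vee}{\omega(E)}+1$, the element $f_\beta^kx^E$ is $U$-invariant, and it vanishes if $\beta\in J$. Its degree and weight show that
\begin{equation}\label{eq_int}
f_\beta^kx^E\text{ is a combination of monomials }t^\nu x^{E-c(\nu)}\text{ with }\nu=k\beta\text{ in }\ZZ\Pi.
\end{equation}
Assume that all these elements vanish. Then each $x^E$ with $E\in\ZZ^+\cD$ generates a copy of~$A_E$. The resulting map $S\otimes A\to C$ is injective on $U$-invariants, hence injective. Let $R$ be its image. If $R$ is a subalgebra, it is a law.

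The product $A_{E_1}A_{E_2}\subset C$ is generated by its highest weight vectors. Each of them is a combination of monomials $t^\nu x^E$ with
\begin{equation}\label{eq_prod}
E=E_1+E_2-c(\nu)\in M,\qquad\omega(E)\text{ dominant}.
\end{equation}
Such a monomial lies in $R$ if all coefficients of $E$ are non-negative. By \eqref{eq_omega} and~\eqref{eq_prod}, this has to be checked only at the $a$-colors outside~$F$.

\subsection{One spherical root}\label{ss_one}

\begin{proposition}\label{prop_one}
For every $\sigma\in\Sigma$ there is a law over $\Bbbk[t_\sigma]$ in which $m_{k\hs}\ne0$ for some $k>0$.
\end{proposition}

\begin{proof}
Write $t=t_\sigma$. Let $\alpha$ be a white root in $\Supp\sigma$, chosen as in~\eqref{eq_linear} if $\sigma$ is linear. Take $F=\cD(\alpha)$, so that $J=J_\alpha$ and $F^\circ=F$. We first define $Z$ and an action of $\fg$ on $C=\Bbbk[N]\otimes Z$.

\textit{Case}~1: $\sigma$ is conical. The module $V$ is shown in Table~\ref{tab_conical}. In the first eight cases $Z^\circ=Q/(q)$, where $Q=\Sym V$ and $q$ is a nondegenerate quadratic form invariant under $[L,L]$. In the last two cases $Z^\circ=Q/(q)$ by~(\ref{F_hyp}), where $Q$ is the coordinate ring of the ambient cone and $q$ is an invariant linear form. In all cases $Q$ is graded by $\ZZ F$, and $\deg q=\sum_{D\in F}c_D(\hs)D$. We let the center of $L$ act in degree $E$ through~$\omega(E)$. Put
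\[
Z=Q\otimes\Bbbk[x_D^{\pm1}\mid D\notin F],\qquad t=q\,x^{c(\hs)-\deg q}.
\]
The element $t$ is $L$-invariant because $\hs\in\ZZ J$. Since $q$ is not a zero divisor, $Q^{U\cap L}$ is the polynomial ring in $q$ and the $x_D$, $D\in F$. So $Z$ is as in \S\,\ref{ss_actions}. We take the standard action on~$C$.

\textit{Case}~2: $\sigma$ is linear. Put $Z=\Bbbk[t]\otimes Z_0$. By Lemma~\ref{lem_comb}(\ref{comb_b}), $F=\{D\}$ with $c_D(\sigma)=1$, and $V$ is the standard module of the special linear or symplectic group with diagram~$K$. Lemma~\ref{lem_neg} and~\eqref{eq_linear} give a nonzero $U$-invariant derivation $\xi$ of degree $-c(\sigma)$ and weight~$-\beta$. Put $\eta_\beta=t\xi$ and let the other $\eta$'s be zero. Expand any of the derivations~\eqref{eq_s} in powers of~$t$. The constant term is zero. The other coefficients have degrees $-kc(\sigma)$, $k\ge1$, and weight different from~$-\beta$, so they vanish by Lemma~\ref{lem_neg}. Thus $\fg$ acts on~$C$.

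In both cases $\sigma$ is not proportional to a simple root outside~$J$, so the elements~\eqref{eq_int} vanish. By~\eqref{eq_AP}, $c_{D'}(\hs)\le0$ for every $a$-color $D'\notin F$. Hence all exponents~\eqref{eq_prod} are non-negative, and $R$ is a law. Its chart is contained in $C$ and has the same $U$-invariants, hence the same $N$-invariants. The two spectra are $N$-torsors over $\Spec Z$, so the chart equals~$C$.

Suppose that $R=\Bbbk[t]\otimes A$ as an algebra. In Case~1 the fiber of $\Spec Z$ over $t=1$ is then $\Spec Z_0$, which is singular. But this fiber is smooth, since $\Spec Q$ is smooth outside the origin and $q$ is homogeneous. In Case~2 let $\mathfrak a\subset C$ be the ideal generated by~$A_D$. It does not contain~$t$. Choose $v\in V\subset A_D$ such that $\xi(v)$ is a unit. Then $f_\beta v\in A_D$, and $f_\beta^0v\in VC\subset\mathfrak a$ because $VC$ is stable under the standard action. Hence $t\xi(v)\in\mathfrak a$, a contradiction.
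\end{proof}

\subsection{Several spherical roots}

\begin{proposition}\label{prop_step}
Let $\gamma=\sum n_\sigma\hs\in\Xi$ have at least two nonzero coefficients. Put $S'=\Bbbk[\Xi]/(t_\sigma^{n_\sigma+1}\mid\sigma\in\Sigma)$ and $S=S'/(t^\gamma)$. Then every law $R$ over $S$ extends to a law over~$S'$.
\end{proposition}

\begin{proof}
Let $\fm$ be the maximal ideal of~$S'$. It is nilpotent, and $\fm t^\gamma=0$. Call a color $D$ \textit{positive} if $c_D(\gamma)>0$.

\smallskip
\textit{Step}~1: \textit{the choice of a chart.}
Choose $\alpha\in\Pi$ for which $n=\pr{\alpha^\vee}{\gamma}$ is maximal. As $\gamma$ is a nonzero sum of simple roots, $n>0$. So the set $F_0$ of positive colors in $\cD(\alpha)$ is nonempty. Put $J=J(F_0)$. This is $J_\alpha$ if $F_0=\cD(\alpha)$, and $\Pi^p$ otherwise. Add positive $a$-colors to $F_0$ for as long as this is possible without changing~$J$, and let $F$ be the resulting set. All colors in $F$ are positive, and by maximality
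\begin{equation}\label{eq_max}
\text{every positive $a$-color outside $F$ has a partner in $F$.}
\end{equation}

Let $C=\Bbbk[N]\otimes Z$ be the chart of $R$ associated with~$F$. The action of $\fg$ on $R$ extends to~$C$ and has the form~\eqref{eq_f}. By Lemma~\ref{lem_comb}(\ref{comb_a}), $\gamma$ is not supported in~$J$. So, by Lemma~\ref{lem_chart}, the formula for the product of $Z$ also defines an associative product on $Z'=S'\otimes Z_0$: no term of the associativity identity involves~$t^\gamma$. Put $C'=\Bbbk[N]\otimes Z'$. The kernel of $C'\to C$ is $t^\gamma(\Bbbk[N]\otimes Z_0)$.

\smallskip
\textit{Step}~2: \textit{each $\eta_\beta$, $\beta\notin J$, lifts to a $U$-invariant derivation of $C'$ of weight~$-\beta$.}
By complete reducibility for~$L$, it suffices to find an $N$-invariant lift. The component of $\eta_\beta$ in $\mathfrak n\otimes Z$ clearly lifts. Let $\eta$ be its component in $\Der_SZ$. If no element of $\Sigma$ is supported in~$J$, then $Z'=S'\otimes Z_0$ as an algebra, and $\eta$ lifts. So assume that $J=J_\alpha$ supports a conical root~$\sigma$. Then $F^\circ=\cD(\alpha)$, and $V$ is in Table~\ref{tab_conical}.

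Write $Z_0=Y/I$, where $Y$ is obtained from~\eqref{eq_Z0} by replacing $Z^\circ$ with $\Sym V$. Then $Z'$ is a quotient of $S'\otimes Y$ by an ideal $I'$, and $I'/\fm I'=I$ by flatness. Lift $\eta$ to a derivation $S'\otimes Y\to Z'$. It maps $I'$ to $t^\gamma Z_0$, and so defines a class
\[
o\in T^1=\operatorname{Coker}\bigl(\Der(Y,Z_0)\to\Hom_Y(I,Z_0)\bigr)
\]
independent of the lift. If $o=0$, we can correct the lift so that it kills~$I'$, as required. Assume that $o\ne0$. Then $o$ is a highest weight vector for $L$ of weight $-\beta$ and degree $-c(\gamma)$.

By~(\ref{F_Kostant}), $I$ is generated in degrees $D_1+D_2$ with $D_1,D_2\in\cD(\alpha)$. So some $D_1+D_2-c(\gamma)$ lies in~$M$. As all colors of $F$ are positive, this gives
\begin{equation}\label{eq_small}
F=\cD(\alpha),\qquad\sum_{D\in F}c_D(\gamma)\le2.
\end{equation}

Next, $\beta$ is orthogonal to~$J$. Indeed, if $\Spec Z^\circ$ is a nondegenerate quadric, then $T^1$ is $Z_0/VZ_0$ up to a character, so $[L,L]$ acts trivially on it. In the other two cases $[L,L]$ acts through its factor with diagram $\Supp\sigma$. A diagram of type $\mathsf F_4$ has no neighbor in~$\Pi$. For type $\mathsf C_r$, the element $-1\in\Sp_{2r}$ acts trivially on~$T^1$. If $\beta$ were a neighbor, then $-\beta$ would restrict to the first fundamental weight of $\Sp_{2r}$, or to the third one in the case $\mathsf C_3\subset\mathsf F_4$, and both are nontrivial on~$-1$.

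The connected center of $L$ acts on $o$ through $-\gamma$, because of its degree. Hence $\gamma-\beta\in\QQ J$. Thus $\beta$ is an isolated vertex of $\Supp\gamma$ with coefficient~$1$, and all other vertices are in~$J$. The summand of $\gamma$ that contains $\beta$ is therefore $\beta$ itself or the sum of $\beta$ and a twin in~$J$. The latter is impossible, since twins have the same color and $\beta\notin J$. We conclude that
\[
\beta\in\Sigma,\qquad\gamma=k\hs+\beta\ \text{ with }k\ge1,\qquad\pr{\beta^\vee}{\gamma}=2.
\]
In particular, some $a$-color $D'\in\cD(\beta)$ is positive. By~\eqref{eq_max}, $F=\cD(\alpha)$ contains an $a$-color, so $\sigma=\alpha$. Now~\eqref{eq_small} gives $k=1$ and $c_D(\gamma)=1$ for both $D\in F$, that is, $c_D(\beta)=0$. As $c_{D'}(\beta)=1$, we get $D'\notin F$. So~\eqref{eq_max} yields a simple root $\delta$ with $\cD(\delta)=\{D,D'\}$ and $D\in F$. Then $\pr{\delta^\vee}{\beta}=0+1=1$, which is impossible for simple roots. Hence $o=0$.

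\smallskip
\textit{Step}~3: \textit{the lifts satisfy the Serre relations.}
Define the $f_\beta$ on $C'$ by~\eqref{eq_f}, using the lifts from Step~2. Suppose that some $s_{\beta\delta}$ is nonzero; then $\beta\notin J$. Since $s_{\beta\delta}$ vanishes on~$C$, it is $t^\gamma$ times a $U$-invariant derivation of $\Bbbk[N]\otimes Z_0$ of degree $-c(\gamma)$. By Lemma~\ref{lem_neg}, $F=\{D\}$, $c_D(\gamma)=1$, the module $W^*$ equals its highest weight cone, and
\[
\gamma=\theta+(m+1)\beta+\delta.
\]
The condition on $W^*$ excludes $2\alpha\in\Sigma$, so $n=1$. The inequality $\pr{\beta^\vee}{\gamma}\le n$ now reads
\begin{equation}\label{eq_theta}
\pr{\beta^\vee}{\theta}\le-m-1.
\end{equation}
In particular, $\theta\ne0$. By~(\ref{F_trans}), $\theta$ is the highest root of a component $K$ of $J$ of type $\mathsf A$ or~$\mathsf C$, and $\beta$ is a neighbor of~$K$. The weight $\mu=-(m+1)\beta-\delta$ restricts on $K$ to the highest weight of~$W^*$. This is a fundamental weight, namely the first one if $K$ has type~$\mathsf C$.

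Suppose that $\delta\notin K$. Then $-\beta$ and $-\delta$ restrict to dominant weights of~$K$, the first being nonzero. Hence $m=0$ and $\delta$ is orthogonal to~$K$. This gives $\pr{\delta^\vee}{\gamma}=2>n$, a contradiction.

Suppose that $\delta\in K$. Then $m\ge1$ by \S\,\ref{ss_actions}, and $\delta$ is the only neighbor of $\beta$ in~$K$, since Dynkin diagrams have no cycles. By~\eqref{eq_theta}, the coefficient of $\delta$ in $\theta$ is at least~$2$. So $K$ has type $\mathsf C_r$ and $\delta=\alpha_p$ with $p<r$. But then $\pr{\alpha_{p+1}^\vee}{\mu}>0$, and $\mu$ does not restrict to the first fundamental weight.

Thus $\fg$ acts on $C'$, compatibly with its action on~$C$.

\smallskip
\textit{Step}~4: \textit{back to a law.}
The elements~\eqref{eq_int} of $C'$ vanish modulo~$t^\gamma$, and $\gamma$ is not a multiple of a simple root. Hence they vanish, and \S\,\ref{ss_actions} gives a submodule $R'\simeq S'\otimes A$ of $C'$ lifting~$R$. It remains to show that $R'$ is a subalgebra.

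We first check that $A_{D_1}A_{D_2}\subset R'$ for all colors $D_1,D_2$. As $R$ is an algebra, only the exponent $E=D_1+D_2-c(\gamma)$ in~\eqref{eq_prod} has to be considered. Suppose that $E_{D'}<0$ for an $a$-color $D'\notin F$. Then $D'$ is positive, so $\cD(\delta)=\{D,D'\}$ for some $\delta\in\Pi$ and $D\in F$ by~\eqref{eq_max}. Since $\omega(E)$ is dominant, $E_D\ge1$. This forces $D_1=D_2=D$ and $c_D(\gamma)=1$, and then $E\in M$ forces $F=\{D\}$. Thus the $a$-color $D$ is the only positive color in $\cD(\alpha)$, whence $n=1$. But $\pr{\delta^\vee}{\gamma}=c_D(\gamma)+c_{D'}(\gamma)\ge2$, a contradiction.

Now consider the algebra homomorphism $\varphi\colon\Sym(\bigoplus_DA_D)\to C'$, and let $R''\supset R'$ be the $S'$-algebra generated by its image. The symmetric algebra is the direct sum of its Cartan components, which $\varphi$ maps into~$R'$, and the ideal defining~$A$. The quadrics in this ideal are mapped into $R'$ by the preceding paragraph, and to zero modulo~$\fm$. So they are mapped into~$\fm R'$. By~(\ref{F_Kostant}), the whole ideal is mapped into~$\fm R''$. Therefore $R''=R'+\fm R''$, and $R''=R'$ because $\fm$ is nilpotent.
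\end{proof}

\begin{corollary}\label{crl_law}
There are symmetric $G$-equivariant maps $m_\gamma\colon A\otimes A\to A$ of degree $-c(\gamma)$, $\gamma\in\Xi$, such that $m_0$ is the Cartan product, all identities~\eqref{eq_assoc} hold, and for each $\sigma\in\Sigma$ some $m_{k\hs}$ with $k>0$ is nonzero.
\end{corollary}

\begin{proof}
Take the maps $m_{k\hs}$ from Proposition~\ref{prop_one}. Define the other $m_\gamma$ by induction on $\sum n_\sigma$, using Proposition~\ref{prop_step}.
\end{proof}

\section{Affine spherical \texorpdfstring{$G$}{G}-varieties with a prescribed weight monoid}\label{sec_main}

We return to an arbitrary connected reductive group~$G$.

\subsection{Necessary conditions}

\begin{lemma}\label{lem_CM}
Every spherical root $\sigma$ of an affine spherical $G$-variety $X$ satisfies \textup{(CM1)} and \textup{(CM2)} for the monoid~$\Gamma_X$.
\end{lemma}

\begin{proof}
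Replace $X$ by the variety $X_\sigma$ of \S\,\ref{ss_tails} and apply Proposition~\ref{prop_colors}. Each $\varrho\in\cK^1(\sigma)$ is a positive multiple of $\rho_X(D)$ for a color $D\in\cD_X(\delta)$, $\delta\in\Pi$. If $\delta\ne\sigma$, then $\varrho$ is a positive multiple of $\iota(\delta^\vee)$. This proves (CM1). If $\sigma\in\Pi$, it also shows that $\delta=\sigma$, because $\pr{\delta^\vee}{\sigma}\le0$ otherwise. So (CM2) holds with the two forms $\rho_X(D)$, $D\in\cD_X(\sigma)$, which are primitive as they take the value~$1$ on~$\sigma$.
\end{proof}

\begin{proposition}\label{prop_A1}
Let $X$ be an affine spherical $G$-variety, $\alpha\in\Sigma_X\cap\Pi$, $D\in\cD_X(\alpha)$ and $\sigma\in\Sigma_X$. If $\pr{\rho_X(D)}{\sigma}>0$, then $\sigma\in\Pi$ and $D\in\cD_X(\sigma)$.
\end{proposition}

\begin{proof}
We pass to a variety for which $D$ spans an extremal ray of the dual cone. Let $O\subset X$ be the open $G$-orbit. By~(\ref{F_lin}), we may assume that the line bundles of the colors on $O$ are linearized. Let $Y\to O$ be the torus bundle with
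\[
\Bbbk[Y]=\bigoplus_EH^0(O,\mathcal O(E)),
\]
where $E$ runs over the integral combinations of colors. The variety $Y$ is homogeneous and spherical under the product of $G$ and the torus. Its colors are the preimages of those of~$X$, and they are moved by the same simple roots. The canonical section of a color is an equation of its preimage. So the forms $\rho_Y(D')$ are primitive and linearly independent, and they extend the forms~$\rho_X(D')$. The highest weights of $\Bbbk[Y]$ are the elements of the weight lattice on which all $\rho_Y(D')$ are non-negative. By~(\ref{F_Popov}), $\widetilde X=\Spec\Bbbk[Y]$ is an affine spherical variety, and the $\rho_Y(D')$ form the set $\cK^1$ of its weight monoid.

Since $\Bbbk[X]\subset\Bbbk[\widetilde X]$, every tail of $X$ is a tail of~$\widetilde X$. Choose $H\in\Gamma_X$ whose highest weight vector vanishes on all colors of~$X$. For $\tau\in\Sigma_{\widetilde X}$, Lemma~\ref{lem_detect} applied to $\widetilde X_\tau$ shows that some product $\Bbbk[X]_{aH}\Bbbk[X]_{bH}$ has a nonzero tail in $\QQ^+\tau$. So the two tail cones coincide. As $\ZZ\Gamma_X$ is a direct summand of the weight lattice of~$Y$, we get $\sigma\in\Sigma_{\widetilde X}$.

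Apply Lemma~\ref{lem_CM} to $\widetilde X$ and $\rho_Y(D)\in\cK^1(\sigma)$. If $\sigma\notin\Pi$, then $\rho_Y(D)$ is a positive multiple of the restriction of a simple coroot. This coroot is positive on $\alpha$, so it is~$\alpha^\vee$. But $\alpha^\vee$ restricts to the sum of two linearly independent forms, one of which is $\rho_Y(D)$. Hence $\sigma\in\Pi$. By (CM2), $\rho_Y(D)$ occurs in the expression of $\sigma^\vee$ in terms of the $\rho_Y(D')$. By Proposition~\ref{prop_colors}(\ref{col_a}), this means that $D\in\cD_X(\sigma)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Avdeev and Cupit-Foutou]\label{thm_main}
Let $\Gamma$ be a finitely generated saturated monoid of dominant weights and let $\Sigma\subset\Sigma(\Gamma)$. Then $\Sigma$ is admissible if and only if $(\Gamma,\Sigma)=(\Gamma_X,\Sigma_X)$ for some affine spherical $G$-variety~$X$.
\end{theorem}

\begin{proof}
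Let $\Sigma$ be admissible, and take the maps $m_\gamma$ of Corollary~\ref{crl_law}. We claim that if $\lambda,\mu\in\Gamma$, $\gamma\in\Xi$ and $\nu=\lambda+\mu-\gamma$ satisfies $c(\nu)\in\ZZ^+\cD$, then $\nu\in\Gamma$. Indeed, let $\varrho\in\cK^1$. If $\varrho$ is non-positive on~$\Sigma$, then $\pr{\varrho}{\nu}\ge0$. Otherwise (CM1) or (CM2) shows that $\varrho$ is a non-negative combination of the $\rho(D)$, and again $\pr{\varrho}{\nu}\ge0$. Since $\Gamma$ is saturated, the claim follows.

Identify $V(\lambda)$ with $A_{c(\lambda)}$ as a $G'$-module. By the claim, $\sum_\gamma m_\gamma$ defines a product on
\[
R=\bigoplus_{\lambda\in\Gamma}V(\lambda).
\]
The sum is finite on each $V(\lambda)\otimes V(\mu)$. The product is $G$-equivariant because each $\gamma$ lies in the root lattice, and it is associative by~\eqref{eq_assoc}. Since $R^U=\Bbbk[\Gamma]$, fact~(\ref{F_Popov}) shows that $R$ is a finitely generated normal domain. It is multiplicity-free, so $X=\Spec R$ is an affine spherical $G$-variety. We have $\Gamma_X=\Gamma$, and all tails of $X$ lie in $\QQ^+\Sigma$.

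Let $\sigma\in\Sigma$, and choose $\lambda\in\Gamma$ in the relative interior of $\QQ^+\Gamma$. All coefficients of $H=c(\lambda)$ are positive. Apply Lemma~\ref{lem_detect} to $A$ with the product $\sum_km_{k\hs}$. It shows that some $m_{k\hs}$ with $k>0$ is nonzero on some $V(a\lambda)\otimes V(b\lambda)$. By Lemma~\ref{lem_comb}(\ref{comb_c}), no other element of $\Xi$ has image $k\hs$ in the root lattice. So $k\hs$ is a tail of~$X$. Thus the tail cone is $\QQ^+\Sigma$, and $\Sigma_X=\Sigma$ by Lemma~\ref{lem_comb}(\ref{comb_c}) and (CL1).

Conversely, let $(\Gamma,\Sigma)=(\Gamma_X,\Sigma_X)$ and $\alpha\in\Sigma\cap\Pi$. Take $\varrho\in\cK^1(\alpha)$. By Proposition~\ref{prop_colors}, it is a positive multiple of $\rho_X(D)$ for a color $D\in\cD_X(\delta)$, $\delta\in\Pi$. If $\delta\ne\alpha$, then $\pr{\delta^\vee}{\alpha}\le0$, so $\delta$ moves two colors and $\delta\in\Sigma$. In either case, Proposition~\ref{prop_A1} gives $D\in\cD_X(\alpha)$, and so $\varrho=\rho_X(D)$. The pairs $\rho(\cD(\alpha))$ and $\rho_X(\cD_X(\alpha))$ thus have a common element and the same sum $\iota(\alpha^\vee)$, hence they coincide. The admissibility of $\Sigma$ now follows from Propositions~\ref{prop_A1} and~\ref{prop_colors}(\ref{col_a}).
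\end{proof}

Table~\ref{tab_roots} comes from Akhiezer's classification of spherical varieties of rank one~\cite{Ak}. That classification implies that every spherical root of an affine spherical $G$-variety $X$ lies in $\Sigma(G)$ and satisfies (CL1)--(CL4) for $\Gamma_X$; see \cite{Lu01} or \cite[\S\,30]{Tim}. Together with Lemma~\ref{lem_CM}, this gives $\Sigma_X\subset\Sigma(\Gamma_X)$, and we obtain

\begin{corollary}\label{crl_all}
The sets of spherical roots of the affine spherical $G$-varieties with weight monoid $\Gamma$ are exactly the admissible subsets of~$\Sigma(\Gamma)$.
\end{corollary}

\section{Application to moduli schemes \texorpdfstring{$\mathrm M_\Gamma$}{M Gamma}}\label{sec_mod}

Alexeev and Brion constructed an affine scheme $\mathrm M_\Gamma$ of finite type with an action of the adjoint torus of~$G$, whose orbits correspond bijectively to the isomorphism classes of affine spherical $G$-varieties with weight monoid~$\Gamma$. The closure of the orbit of $X$ is an affine toric variety, a priori not normal, whose weight monoid is generated by the tails of~$X$; see \cite[Theorems~1.12 and~2.7, Lemma~2.2, Proposition~2.13]{AB}. By Corollary~\ref{crl_all} and Losev's theorem \cite[Theorem~1.2]{Lo}, there is exactly one orbit $O_\Sigma$ for each admissible set~$\Sigma$, and there are no others. As in~\cite{ACF}, this determines the components of~$\mathrm M_\Gamma$.

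\begin{corollary}
The irreducible components of $\mathrm M_\Gamma$ are the closures of the orbits $O_\Sigma$ for the maximal admissible sets $\Sigma\subset\Sigma(\Gamma)$, and $\dim O_\Sigma=|\Sigma|$.
\end{corollary}

\begin{proof}
The spherical roots of a spherical variety are linearly independent~\cite{Br90}. So $\dim O_\Sigma=|\Sigma|$, and the faces of $\QQ^+\Sigma$ are the cones $\QQ^+\Sigma'$ with $\Sigma'\subset\Sigma$. The orbits in the toric variety $\overline{O_\Sigma}$ correspond to these faces, and the orbit attached to $\QQ^+\Sigma'$ represents a variety with that tail cone. Hence $O_{\Sigma'}\subset\overline{O_\Sigma}$ if and only if $\Sigma'\subset\Sigma$. As there are finitely many orbits, the assertion follows.
\end{proof}

\begin{thebibliography}{KKLV}

\bibitem[Ak]{Ak} D.~Akhiezer, \textit{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

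\bibitem[AB]{AB} V.~Alexeev, M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

\bibitem[ACF]{ACF} R.~Avdeev, S.~Cupit-Foutou, \textit{On the irreducible components of moduli schemes for affine spherical varieties}, Transform. Groups \textbf{23} (2018), 299--327; arXiv:1406.1713.

\bibitem[Bo]{Bo} N.~Bourbaki, \textit{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

\bibitem[BC]{BC} P.~Bravi, S.~Cupit-Foutou, \textit{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. \textbf{217} (2008), 2800--2821.

\bibitem[BP]{BP} P.~Bravi, G.~Pezzini, \textit{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem[BvS]{BvS} P.~Bravi, B.~Van Steirteghem, \textit{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016), 4544--4587.

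\bibitem[Br90]{Br90} M.~Brion, \textit{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra \textbf{134} (1990), 115--143.

\bibitem[Br07]{Br07} M.~Brion, \textit{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \textit{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, Boston, 2005.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna, Th.~Vust, \textit{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Cu]{Cu} S.~Cupit-Foutou, \textit{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem[Hu]{Hu} J.\,E.~Humphreys, \textit{Introduction to Lie algebras and representation theory}, Springer, New York, 1972.

\bibitem[Ja]{Ja} S.~Jansou, \textit{D\'eformations des c\^ones de vecteurs primitifs}, Math. Ann. \textbf{338} (2007), 627--667.

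\bibitem[Kn91]{Kn91} F.~Knop, \textit{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, Madras, 1991, 225--249.

\bibitem[Kn14]{Kn14} F.~Knop, \textit{Localization of spherical varieties}, Algebra Number Theory \textbf{8} (2014), 703--728.

\bibitem[KKLV]{KKLV} F.~Knop, H.~Kraft, D.~Luna, Th.~Vust, \textit{Local properties of algebraic group actions}, DMV Sem. \textbf{13}, Birkh\"auser, Basel, 1989, 63--75.

\bibitem[LM]{LM} J.\,M.~Landsberg, L.~Manivel, \textit{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem[Lo]{Lo} I.~Losev, \textit{Proof of the Knop conjecture}, Ann. Inst. Fourier \textbf{59} (2009), 1105--1134.

\bibitem[Lu97]{Lu97} D.~Luna, \textit{Grosses cellules pour les vari\'et\'es sph\'eriques}, Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 267--280.

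\bibitem[Lu01]{Lu01} D.~Luna, \textit{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem[Po]{Po} V.\,L.~Popov, \textit{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem[Tim]{Tim} D.\,A.~Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\bibitem[Vu]{Vu} Th.~Vust, \textit{Sur la th\'eorie des invariants des groupes classiques}, Ann. Inst. Fourier \textbf{26} (1976), 1--31.

\end{thebibliography}

\end{document}
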